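\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\VV{\mathbb{V}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\calE{\mathcal{E}}
\def\calH{\mathcal{H}}
\def\calJ{\mathcal{J}}
\def\calS{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exponential fitting as the diffusive limit of $S$-matrix schemes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gosse and Vauchelet showed that well-balanced schemes built on scattering matrices relax to the Il'in/Scharfetter--Gummel scheme for three kinetic models: radiative transfer, run-and-tumble chemotaxis and the Vlasov--Fokker--Planck equation. Their proof computes the first-order term of each scattering matrix and then inserts a Hilbert expansion. We give one short argument for the three models, in which this term is never computed. Each cell has a two-parameter family of exact kinetic steady states which, to leading order, are Maxwellian and carry the exponentially fitted current. The scheme is exact on them, and this determines its limit. No Hilbert expansion is assumed, and the error bounds are explicit in the mesh size and the time step.
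\end{abstract}

\section{Introduction and context}

\subsection{General setup}

On parabolic scales, the density of many kinetic models obeys a drift-diffusion law,
\[
\pa_t\rho+\pa_x(u\rho-D\,\pa_x\rho)=0,\qquad D>0 .
\]
The exponential fitting of Il'in \cite{IL} and Scharfetter and Gummel \cite{SG} takes its numerical flux from the local steady states of this law. Write $h=\Delta x$. For constant $u$, exactly one function $r$ on $[0,h]$ has a constant current $ur-Dr'$ and end values $r(0)=\alpha$, $r(h)=\beta$. Integrating $(e^{-ux/D}r)'$ shows that this current is
\begin{equation}\label{flux}
\calJ(u;\alpha,\beta)=\frac Dh\Big(B\big(-\tfrac{uh}D\big)\alpha-B\big(\tfrac{uh}D\big)\beta\Big),
\qquad B(z)=\frac z{e^z-1},\quad B(0)=1 .
\end{equation}
The resulting scheme is\footnote{The sign is that of the model-by-model statements in \cite{GV}; the introduction there displays the flux difference with the opposite sign.}
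\begin{equation}\label{SG}
\frac{\rho_j^{n+1}-\rho_j^n}{\Delta t}+\frac{\calJ^n_{j+\frac12}-\calJ^n_{j-\frac12}}{h}=0,
\qquad \calJ^n_{j-\frac12}=\calJ\big(u^n_{j-\frac12};\rho^n_{j-1},\rho^n_j\big).
\end{equation}

The well-balanced (WB) schemes of \cite[Part II]{book} apply the same principle to kinetic equations, whose local steady states are encoded in a scattering matrix. One therefore expects \eqref{SG} as their diffusive limit. Gosse and Vauchelet \cite{GV} established this asymptotic-preserving (AP) property for the following models.
\begin{itemize}
\item The Othmer--Alt model of chemotaxis, with a given chemoattractant $S$,
\begin{equation}\label{OA}
\eps\pa_tf+v\pa_xf=\frac1\eps\Big(\frac12\int_{-1}^1Tf\,dv'-Tf\Big),\qquad T=1+\eps\phi(v\pa_xS),
\end{equation}
and grey radiative transfer, which is the case $\phi\equiv0$.
\item The Vlasov--Fokker--Planck equation, with a given field $E$ and $\kappa>0$,
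\begin{equation}\label{VFP}
\eps\pa_tf+v\pa_xf+E\,\pa_vf=\frac1\eps\,\pa_v(vf+\kappa\,\pa_vf).
\end{equation}
\end{itemize}

\subsection{Scope and plan of the paper}

Our purpose is a simpler proof of \cite[Theorem 1.1]{GV}, which we state in a quantitative form. The schemes are recalled in \S\ref{sec:schemes}. The three $S$-matrices, the quadrature assumptions of \cite{GV}, the discrete Maxwellian $M$ and the values of $u$ and $D$ are given in \S\S\ref{sec:OA}--\ref{sec:VFP}. The coefficients $\phi(v\pa_xS)$ and $E$ are frozen on each cell at each time step, and are bounded uniformly in $j$ and $n$. We write $\rho^n_j$ for the discrete density of $f^n_j$, and set
\[
w_j^n=f_j^n-\rho_j^nM,\qquad \delta=\eps\Big(1+\frac1h\Big),\qquad \eta=\frac{\eps h}{\Delta t}.
\]

\begin{theorem}\label{main}
For each of the three models there are constants $c,C>0$ and a matrix $R$, independent of $\eps$, $h$, $\Delta t$, $j$ and $n$, such that the following holds when $\delta+\eta\le c$. For the models \eqref{OA}, the condition $\eps\le c$ suffices.
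\begin{itemize}
\item[(i)] The $S$-matrix of each cell exists and decomposes as
\begin{equation}\label{decomp}
\boxed{\ \calS^\eps=\calS^0+\eps\,\calS^{1,\eps},\qquad
\calS^0=\begin{pmatrix}0&R\\R&0\end{pmatrix},\qquad
\|\calS^{1,\eps}\|\le C\Big(1+\frac1h\Big).\ }
\end{equation}
For fixed $h$, the matrix $\calS^{1,\eps}$ has a limit as $\eps\to0$.
\item[(ii)] The associated implicit-explicit (IMEX) scheme \eqref{IMEX} is uniquely solvable and well-balanced.
\item[(iii)] Its solutions satisfy
\begin{gather}
\|w^{n+1}\|\le C(\delta+\eta)\|f^n\|,\label{relax}\\
\bigg|\frac{\rho_j^{n+1}-\rho_j^n}{\Delta t}+\frac{\calJ^n_{j+\frac12}-\calJ^n_{j-\frac12}}{h}\bigg|
\le\frac Ch\Big(1+\frac1h\Big)\big(\|w^n\|+\delta\|f^n\|\big).\label{resid}
\end{gather}
\item[(iv)] Fix any $h,\Delta t>0$ and let $\eps\to0$, with bounded initial data that converge uniformly. Then $f_j^n\to\bar\rho_j^nM$ for all $j$ and all $n\ge1$, and $\bar\rho$ solves \eqref{SG} for $n\ge1$. If the limit of the initial data is Maxwellian, the same holds for $n\ge0$.
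\end{itemize}
\end{theorem}

The schemes and the theorem are due to \cite{GV}; the two-stream radiative case goes back to Gosse and Toscani \cite{GT}. Later work treats damped and two-dimensional models \cite{BGV1,BGV2}, and Emako and Tang \cite{ET} obtain WB and AP schemes by a different, two-step construction. The splitting of a steady state into diffusion modes and Knudsen layers is classical, and so is the half-space problem whose reflection matrix is $R$; see \cite{Chandra,BSS,GJL}, and \cite{JTH,ET} for their use cell by cell. From \cite{GV} we also keep the description of the kernel and range of the implicit operator, and the count of zeros that underlies it. Both are proved again below.

The simplification lies in the identification of the limit. In \cite{GV}, the limit of $\calS^{1,\eps}$ is computed block by block for each model, and \eqref{SG} is recognized as the solvability condition of an assumed Hilbert expansion. We only bound $\calS^{1,\eps}$, and evaluate it on the steady states \eqref{slow}, where its value is known from the definition of the $S$-matrix. This extends to any number of velocities a fact visible in the two-stream calculation of \cite[\S3]{GV}: the steady kinetic current is a steady drift-diffusion current. Parametrizing these states by their end values also removes all distinctions between positive, negative and zero drift.

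In \S\ref{sec:strategy} we recall the schemes and list what is needed from the stationary problem. The theorem is deduced from this list in \S\ref{sec:proof}. The list is then verified for \eqref{OA} in \S\ref{sec:OA} and for \eqref{VFP} in \S\ref{sec:VFP}.

\begin{remark}[Uniformity in $\Delta x$]
The result of \cite{GV} is stated uniformly in $\Delta x>0$, and is proved by letting $\eps\to0$ on an arbitrary fixed grid. Theorem~\ref{main} contains this, since $\delta+\eta\to0$ on every grid. In addition, $\calS^0$, $c$ and $C$ are the same for all grids, with no bound on the cell P\'eclet number. The dependence of the estimates on $\eps/h$ cannot be removed, and neither can the exception for the first step in (iv); see Remark~\ref{sharp}.
\end{remark}

\begin{remark}[Notations]
The velocity set is $V=\{\pm v_1,\dots,\pm v_K\}$, where $0<v_1<\dots<v_K$, with weights $\omega_k>0$. For $f:V\to\RR$ and $p\in\RR^K$, let
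\[
f^\pm=\big(f(\pm v_k)\big)_k\in\RR^K,\qquad \check f(v)=f(-v),\qquad
\av f=\sum_{k=1}^K\omega_k(f_k^++f_k^-),\qquad [p]=\sum_{k=1}^K\omega_kv_kp_k .
\]
Thus $\rho^n_j=\av{f^n_j}$ and $\av{vf}=[f^+]-[f^-]$. We write $\|\cdot\|$ for the supremum norm (over $v$, and also over $j$ for grid functions) and for the induced matrix norm. The constants $c$, $C$ and those in $O(\cdot)$ depend only on the quadrature, on $\kappa$ and on the bound for the coefficients.
\end{remark}

\section{A common strategy for the three models}\label{sec:strategy}

\subsection{Well-balanced schemes and their IMEX form}\label{sec:schemes}

Identify the cell $[x_{j-1},x_j]$ with $[0,h]$. Each model supplies a space $\calE$ of steady states $g(x,v)$ on $[0,h]\times V$, of dimension at most $2K$. The construction of \cite{GV} has three steps.
\begin{itemize}
\item {\bf 1st step. The $S$-matrix.} Suppose that every inflow is attained by exactly one $g\in\calE$. Then $\calS^\eps=\calS^\eps_{j-\frac12}$ is the map from inflow to outflow,
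\begin{equation}\label{Sdef}
\begin{pmatrix}g^+(h)\\g^-(0)\end{pmatrix}=\calS^\eps\begin{pmatrix}g^+(0)\\g^-(h)\end{pmatrix},\qquad g\in\calE .
\end{equation}
It depends only on $\calE$, so we are free to choose a convenient basis.

\item {\bf 2nd step. The WB scheme.} Let $\VV=\mathrm{diag}(v_1,\dots,v_K,v_1,\dots,v_K)$ and, on each cell,
\[
X=\begin{pmatrix}f^+_{j-1}\\f^-_j\end{pmatrix},\qquad
Y=\begin{pmatrix}f^+_j\\f^-_{j-1}\end{pmatrix},\qquad
Y^{n+1}=Y^n-\frac{\Delta t}{\eps h}\,\VV\,(Y^n-\calS^\eps X^n).
\]
A grid function is \emph{steady} if $Y=\calS^\eps X$ on every cell, that is, if it samples a continuous function which belongs to $\calE$ on every cell. A scheme is \emph{well-balanced} if it leaves steady grid functions unchanged.

\item {\bf 3rd step. The IMEX scheme.} Insert \eqref{decomp} and treat the terms of order $1/\eps$ implicitly:
\begin{equation}\label{IMEX}
Y^{n+1}+\frac{\Delta t}{\eps h}\,\VV\,(Y^{n+1}-\calS^0X^{n+1})=Y^n+\frac{\Delta t}h\,\VV\,\calS^{1,\eps}X^n .
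\end{equation}
\end{itemize}

\subsection{What is needed from the stationary problem}

\begin{definition}\label{def:modes}
A model has \emph{diffusive modes} if the following two conditions hold.
\begin{itemize}
\item There are functions $M,\psi_1,\dots,\psi_{K-1}$ on $V$, the same for all cells, with $M$ even, $\av M=1$, $\av{v^2M}=D$, and
\begin{itemize}
\item[(H1)] $M^+,\psi_1^+,\dots,\psi_{K-1}^+$ form a basis of $\RR^K$;
\item[(H2)] $M,\psi_1,\dots,\psi_{K-1},\check\psi_1,\dots,\check\psi_{K-1}$ are linearly independent;
\item[(H3)] $\av{v\psi_\ell}=0$ for $1\le\ell<K$.
\end{itemize}
\item For $0<\eps\le c$, the space $\calE$ of each cell contains the \emph{Knudsen layers}
\begin{equation}\label{layers}
e^{-\lambda^\eps_\ell x/\eps}\,\psi^\eps_\ell(v),\qquad
e^{-\lambda^\eps_{-\ell}(x-h)/\eps}\,\psi^\eps_{-\ell}(v),\qquad
\pm\lambda^\eps_{\pm\ell}\ge c,\quad 1\le\ell<K,
\end{equation}
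and, for every $r$ such that $J=u_\eps r-Dr'$ is constant, the \emph{slow mode}
\begin{equation}\label{slow}
\boxed{\ g(x,v)=r(x)M_\eps(v)+\eps J\chi_\eps(v),\qquad\text{where }\av{vM_\eps}=0.\ }
\end{equation}
Here $\lambda^\eps_{\pm\ell}$, $\psi^\eps_{\pm\ell}$, $u_\eps$, $M_\eps$ and $\chi_\eps$ do not depend on $h$. They are $C^1$ functions of $\eps\in[0,c]$, with $C^1$ norms at most $C$, and
\[
\psi^0_\ell=\psi_\ell,\qquad\psi^0_{-\ell}=\check\psi_\ell,\qquad u_0=u,\qquad M_0=M,\qquad\chi_0=vM/D .
\]
\end{itemize}
\end{definition}

\section{Proof of Theorem \ref{main} for a model with diffusive modes}\label{sec:proof}

Throughout this section the model has diffusive modes, and $\delta+\eta\le c$ with $c$ small enough.

\subsection{Decomposing the scattering matrix}

Let $g_{\alpha,\beta}$ be the slow mode with $r(0)=\alpha$ and $r(h)=\beta$, so that $J=\calJ(u_\eps;\alpha,\beta)$. Put $m=|\alpha|+|\beta|$. The function $B$ in \eqref{flux} is globally Lipschitz, because $B'$ is continuous and has finite limits at $\pm\infty$. Hence
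\[
|J|\le C(1+1/h)\,m,\qquad |J-\calJ(u;\alpha,\beta)|\le C\eps m .
\]
Since $\av{vM_\eps}=0$ and $\av{v\chi_\eps}=1+O(\eps)$, formula \eqref{slow} gives
\begin{gather}
g_{\alpha,\beta}(0)=\alpha M+O(\delta m),\qquad g_{\alpha,\beta}(h)=\beta M+O(\delta m),\label{traces}\\
\frac1\eps\av{v\,g_{\alpha,\beta}(x)}=J\av{v\chi_\eps}=\calJ(u;\alpha,\beta)+O(\delta m).\label{current}
\end{gather}

\begin{lemma}\label{lem:S}
Let $P^\pm$ be the matrix with columns $M^\pm,\psi_1^\pm,\dots,\psi_{K-1}^\pm$. Then Theorem~\ref{main}(i) holds with $R=P^-(P^+)^{-1}$.
\end{lemma}

\begin{proof}
Take, in this order, $g_{1,0}$, the first family in \eqref{layers}, $g_{0,1}$, and the second family. At the far end of the cell, each layer is $O(e^{-ch/\eps})=O(\delta)$. By \eqref{traces}, the matrices whose columns are the inflows and the outflows of these $2K$ functions are therefore
\[
N=\begin{pmatrix}P^+&0\\0&P^+\end{pmatrix}+O(\delta),\qquad
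\widetilde N=\begin{pmatrix}0&P^-\\P^-&0\end{pmatrix}+O(\delta).
\]
By (H1), $N$ is invertible for small $\delta$, with a bounded inverse. So the $2K$ functions form a basis of $\calE$, the $S$-matrix exists, and $\calS^\eps=\widetilde NN^{-1}=\calS^0+O(\delta)$. This is \eqref{decomp}.

For fixed $h$, the exponentials $e^{-|\lambda^\eps_{\pm\ell}|h/\eps}$ are $o(\eps)$. Thus $N$ and $\widetilde N$ are differentiable at $\eps=0$, and the difference quotient $\calS^{1,\eps}$ converges.
\end{proof}

Being the limit of $\calS^\eps$, the matrix $\calS^0$ is the one in \cite{GV}, where $R$ is written $\mathbf I_K-\zeta\gamma$.

\subsection{Solving the implicit step}

Define a grid function $b$, and an operator $A$ acting on functions of $v$, by
\[
\begin{pmatrix}b_j^+\\b_{j-1}^-\end{pmatrix}=\calS^{1,\eps}_{j-\frac12}X^n_{j-\frac12},
\qquad (Af)^\pm=\mathrm{diag}(v_k)\,(f^\pm-Rf^\mp).
\]
Because $\calS^0$ is block anti-diagonal, the scheme \eqref{IMEX} splits into one system for each node:
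\begin{equation}\label{node}
f_j^{n+1}+\eta^{-1}Af_j^{n+1}=f_j^n+\frac{\Delta t}h\,|v|\,b_j .
\end{equation}

\begin{lemma}\label{lem:A}
We have $[Rp]=[p]$ for all $p\in\RR^K$. Moreover, for any $y:V\to\RR$, the equation $f+\eta^{-1}Af=y$ has a unique solution, and
\[
\av f=\av y,\qquad\|f-\av fM\|\le C\eta\|y\| .
\]
\end{lemma}

\begin{proof}
Let $\calH=\mathrm{span}(M,\psi_1,\dots,\psi_{K-1})$. By the definition of $R$, we have $f\in\calH$ if and only if $f^-=Rf^+$. By (H3) and the evenness of $M$, the current $[f^+]-[f^-]$ vanishes on $\calH$. Hence $[Rp]=[p]$ for all $p$, and so $\av{Af}=0$ for all $f$.

Next, $Af=0$ means that both $f$ and $\check f$ belong to $\calH$. By (H2), this means $f\in\RR M$. Since $\av M=1$, the operator $A$ maps $Z=\{f:\av f=0\}$ injectively into itself. Thus $A|_Z$ is invertible, and
\begin{equation}\label{resolvent}
\|(\eta+A|_Z)^{-1}\|\le C
\end{equation}
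for small $\eta$. Writing $f=\av fM+w$ with $w\in Z$, the equation becomes $\av f=\av y$ together with $(\eta+A)w=\eta\,(y-\av yM)$. The lemma follows.
\end{proof}

The scheme is therefore uniquely solvable. Putting $f^{n+1}=f^n$ in \eqref{IMEX} gives exactly $Y^n=\calS^\eps X^n$, so by uniqueness the scheme is well-balanced. This proves (ii).

By \eqref{decomp}, the right-hand side of \eqref{node} is at most $C(1+\delta/\eta)\|f^n\|$ in norm. Lemma~\ref{lem:A} then yields \eqref{relax}, along with the exact identity
\begin{equation}\label{mass}
\rho_j^{n+1}=\rho_j^n+\frac{\Delta t}h\big([b_j^+]+[b_j^-]\big).
\end{equation}

\subsection{Emergence of the exponentially fitted flux}

\begin{proposition}\label{prop:flux}
Both $[b_j^+]$ and $-[b_{j-1}^-]$ differ from $\calJ^n_{j-\frac12}$ by at most
\[
C(1+1/h)\big(\|w^n\|+\delta\|f^n\|\big).
\]
\end{proposition}

\begin{proof}
Let $g=g_{\alpha,\beta}$ with $\alpha=\rho^n_{j-1}$ and $\beta=\rho^n_j$, and let $X_g$ be its inflow. Since $g$ is an exact steady state, \eqref{Sdef} gives
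\[
\calS^{1,\eps}X_g=\frac1\eps(\calS^\eps-\calS^0)X_g
=\frac1\eps\begin{pmatrix}g^+(h)-Rg^-(h)\\g^-(0)-Rg^+(0)\end{pmatrix}.
\]
Apply $[\,\cdot\,]$ to the two blocks and use $[Rp]=[p]$. The results are $\av{vg(h)}/\eps$ and $-\av{vg(0)}/\eps$. By \eqref{current}, they equal $\pm\calJ^n_{j-\frac12}+O(\delta\|f^n\|)$.

It remains to replace $X_g$ by $X^n_{j-\frac12}$. By \eqref{traces}, these two vectors differ by $O(\|w^n\|+\delta\|f^n\|)$, while $\|\calS^{1,\eps}\|\le C(1+1/h)$.
\end{proof}

Inserting Proposition~\ref{prop:flux} into \eqref{mass} gives \eqref{resid}, which completes (iii).

To prove (iv), fix $h$ and $\Delta t$, so that $\delta+\eta=O(\eps)$. By (iii) and induction, each $\|f^n\|$ stays bounded as $\eps\to0$, and $\|w^n\|\to0$ for $n\ge1$. By \eqref{mass}, each $\rho_j^1$ converges, since $f^0$ and $\calS^{1,\eps}$ do. For $n\ge1$ the right-hand side of \eqref{resid} tends to zero. By induction, every $\rho^n_j$ converges and the limits solve \eqref{SG}. If $\|w^0\|\to0$, the same argument applies at $n=0$. \qed

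\section{Radiative transfer and the Othmer--Alt model}\label{sec:OA}

\subsection{The discrete stationary problem}

On a given cell, $T=1+\eps\varphi$, where $\varphi(v)$ is the frozen value of $\phi(v\pa_xS)$. The space $\calE$ is the $2K$-dimensional solution space of
\begin{equation}\label{ODE}
\eps v\,\pa_xg=\tfrac12\av{Tg}-Tg,\qquad v\in V .
\end{equation}
The $S$-matrices of \cite[\S\S4--5]{GV} are written in particular bases of this space. We assume that $\sum_k\omega_k=1$, and set
\[
M=\tfrac12,\qquad D=\tfrac12\av{v^2},\qquad u=-\tfrac12\av{v\varphi}.
\]
In \cite{GV} it is also assumed that $\sum_k\omega_kv_k^2=\frac13$ and that $\phi$ is odd. Then $D=\frac13$ and $u=-\sum_k\omega_kv_k\varphi(v_k)$, so that \eqref{SG} is the Keller--Segel discretization found there. For $\phi\equiv0$ it is the centred scheme for the heat equation. The two-stream Greenberg--Alt model is the case $K=1$, $v_1=1$.

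\subsection{Knudsen layers and slow modes}

\begin{proposition}\label{prop:OA}
This model has diffusive modes.
\end{proposition}

\begin{proof}
\emph{Eigenvalues.} Let $F(\lambda,T)=\av{v/(T-\lambda v)}$. For $T\equiv1$ this function is odd in $\lambda$, has $\pa_\lambda F>0$, and goes from $-\infty$ to $+\infty$ between consecutive poles $\pm1/v_k$. It thus has $2K-1$ simple zeros $0,\pm\lambda_1,\dots,\pm\lambda_{K-1}$, with $\lambda_\ell>0$. By the implicit function theorem, they continue to zeros $\lambda_\ell^\eps$, $|\ell|<K$, which are smooth functions of the small vector $\eps\varphi$. Differentiating $F(\lambda_0^\eps,1+\eps\varphi)=0$ at $\eps=0$ gives
\[
\frac{d\lambda_0^\eps}{d\eps}\Big|_{\eps=0}=\frac{\av{v\varphi}}{\av{v^2}}=-\frac uD .
\]
So $u_\eps:=-D\lambda_0^\eps/\eps$ is smooth up to $\eps=0$, uniformly for bounded $\varphi$, and $u_0=u$.

\emph{Modes.} Let $\lambda$ be any of the $\lambda^\eps_\ell$, and let $\theta=1/(T-\lambda v)$. Then $\av{v\theta}=0$ and $T\theta=1+\lambda v\theta$, so $\av{T\theta}=2$. Suppose that $r'+\lambda r/\eps=q$ is constant, and put
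\[
g=\theta\,(r-\eps qv/T).
\]
Then $\frac12\av{Tg}=r$ and $r-Tg=v\theta(\eps q-\lambda r)=\eps v\,\pa_xg$. Hence $g$ solves \eqref{ODE}. Taking $\lambda=\lambda^\eps_{\pm\ell}$ and $q=0$ gives the layers \eqref{layers}, with
\[
\psi^\eps_{\pm\ell}=\frac1{T-\lambda^\eps_{\pm\ell}v},\qquad\psi_\ell=\frac1{1-\lambda_\ell v}.
\]
Taking $\lambda=\lambda_0^\eps$ and $q=-J/D$, the function $g/2$ is the slow mode \eqref{slow}, with $M_\eps=\theta/2$ and $\chi_\eps=vM_\eps/(DT)$.

\emph{Conditions} (H1)--(H3). The last one is the equation $F(\lambda_\ell,1)=0$. For the other two, consider a combination of the constant function and of $s$ fractions $1/(1-\lambda v)$ with distinct nonzero values of $\lambda$. Its numerator has degree at most $s$. If the combination vanishes at $s+1$ points, it vanishes identically, and its coefficients are zero because the poles are distinct. Use this with $s=K-1$ at $v_1,\dots,v_K$ for (H1), and with $s=2K-2$ on $V$ for (H2).
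\end{proof}

\subsection{Validity on arbitrary grids}

Section~\ref{sec:proof} now applies. We still have to replace $\delta+\eta\le c$ by $\eps\le c$; this is not needed for the limit $\eps\to0$. The smallness of $\delta$ and $\eta$ served only to obtain $\calS^\eps=\calS^0+O(\delta)$ and \eqref{resolvent}. Both extend by the usual energy inequality.

Take $\eps$ so small that $\frac12\le T\le2$. For $g\in\calE$, the Cauchy--Schwarz inequality gives
\[
\eps\,\frac d{dx}\av{vTg^2}=\av{Tg}^2-2\av{(Tg)^2}\le0 .
\]
Integrating over $[0,h]$, we find that the outflow is no larger than the inflow in the Euclidean norm with weights $\omega_kv_kT(\pm v_k)$. In particular, zero inflow forces $g(0)=0$, hence $g=0$. So $\calS^\eps$ exists and $\|\calS^\eps\|\le C$ for every $h$. This gives $\calS^\eps=\calS^0+O(\delta)$ when $\delta$ is not small.

Letting $\eps\to0$ shows that $R$ is a contraction for the weights $\omega_kv_k$. By Cauchy--Schwarz again, $\av{f\,Af}\ge0$. Therefore $\|(\eta+A)^{-1}\|\le C/\eta$ for all $\eta>0$, which gives \eqref{resolvent} when $\eta$ is not small. Theorem~\ref{main} is proved for \eqref{OA}.

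\begin{remark}\label{sharp}
For $K=1$ and $\phi\equiv0$, the space $\calE$ is spanned by $1$ and $x-\eps v$, and
\[
\calS^\eps-\calS^0=\frac{2\eps v_1}{h+2\eps v_1}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
This tends to zero only if $\eps/h\to0$. The limiting current is $2v_1^2(f^+_{j-1}-f^-_j)/h$, which is not determined by the densities for general data. So the first step need not obey \eqref{SG} when the initial data are not Maxwellian.
\end{remark}

\section{The Vlasov--Fokker--Planck equation}\label{sec:VFP}

\subsection{Stationary solutions and assumptions on the quadrature}

Let $M(v)$, $v\in\RR$, be the multiple of $e^{-v^2/2\kappa}$ with $\av M=1$, and set $u=E$ and $D=\kappa$. With $H_\ell$ the Hermite polynomials, define for $1\le\ell<K$
\[
\lambda^\eps_{\pm\ell}=\frac{-\eps E\pm\sqrt{\eps^2E^2+4\kappa\ell}}{2\kappa},\qquad
z_{\pm\ell}=\frac{v-2\kappa\lambda^\eps_{\pm\ell}-\eps E}{\sqrt{2\kappa}},\qquad
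\psi^\eps_{\pm\ell}=(\pm1)^\ell H_\ell(z_{\pm\ell})\,e^{-\lambda^\eps_{\pm\ell}v-z_{\pm\ell}^2}.
\]
The $S$-matrix of \cite[\S6]{GV} is that of the space $\calE$ spanned by the restrictions to $V$ of the following stationary solutions of \eqref{VFP}:
\[
M(v-\eps E),\qquad e^{Ex/\kappa}M(v),\qquad e^{-\lambda^\eps_{\pm\ell}x/\eps}\,\psi^\eps_{\pm\ell}(v)\quad(1\le\ell<K).
\]
When $E=0$ the first two coincide, and the second is replaced, as usual, by $(x-\eps v)M(v)$.

Put $\psi_\ell=\psi^0_\ell$; these functions do not depend on $E$. The quadrature is assumed to satisfy (H1), (H2), (H3) and $\av{v^2M}=\kappa$. These are precisely the four hypotheses of the Vlasov--Fokker--Planck theorem in \cite[\S6]{GV}: the determinant condition, the independence condition, the discrete zero-flux relations, and $\sigma_2=\kappa\sigma_0$.

\subsection{Knudsen layers and slow modes}

\begin{proposition}\label{prop:VFP}
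Under these assumptions, this model has diffusive modes.
\end{proposition}

\begin{proof}
The first condition of Definition~\ref{def:modes} is assumed. The quantities $\lambda^\eps_{\pm\ell}$ and $\psi^\eps_{\pm\ell}$ are smooth functions of $\eps E$, and $\lambda^0_{\pm\ell}=\pm\sqrt{\ell/\kappa}$. The identity $H_\ell(-z)=(-1)^\ell H_\ell(z)$ gives $\psi^0_{-\ell}=\check\psi_\ell$. This provides the layers \eqref{layers}.

For the slow modes, take
\[
u_\eps=E,\qquad M_\eps=M,\qquad\chi_\eps(v)=-\int_0^1M'(v-s\eps E)\,ds .
\]
Then $\av{vM}=0$, $\chi_0=vM/\kappa$ and $\eps E\chi_\eps=M(v-\eps E)-M(v)$. The functions $r$ with constant current $J=Er-\kappa r'$ are spanned by $1$ and $e^{Ex/\kappa}$, or by $1$ and $x$ when $E=0$. The linear map $r\mapsto rM+\eps J\chi_\eps$ sends
\[
1\mapsto M(v-\eps E),\qquad e^{Ex/\kappa}\mapsto e^{Ex/\kappa}M(v),\qquad
\text{and, when $E=0$,}\quad x\mapsto(x-\eps v)M(v).
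\]
All these images belong to $\calE$.
\end{proof}

Together with \S\ref{sec:proof}, this completes the proof of Theorem~\ref{main}.

\section{Conclusion and outlook}

Two features of the stationary problem account for the diffusive limit. The Knudsen layers determine the reflection matrix $R$, through which the implicit step conserves mass and relaxes to the Maxwellian. The slow modes \eqref{slow} determine the flux. The collision operator enters only through Definition~\ref{def:modes}, so the same proof applies to any other model for which that definition can be checked.

As in \cite{GV}, the limit is taken over finitely many time steps, and stability uniformly in $n$ is not addressed. For \eqref{VFP}, the quadrature assumptions involve only the modes at $\eps=0$. We do not know whether they ensure that the $S$-matrix exists on cells as thin as the mean free path, a range that plays no part in the diffusive limit.

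\begin{thebibliography}{99}

\bibitem{BSS} C.~Bardos, R.~Santos, R.~Sentis, Diffusion approximation and computation of the critical size, \emph{Trans. Amer. Math. Soc.} 284 (1984), 617--649.

\bibitem{BGV1} G.~Bretti, L.~Gosse, N.~Vauchelet, $\mathcal L$-splines as diffusive limits of dissipative kinetic models, \emph{Vietnam J. Math.} 49 (2021); hal-02440798.

\bibitem{BGV2} G.~Bretti, L.~Gosse, N.~Vauchelet, Diffusive limits of 2D well-balanced schemes for kinetic models of neutron transport, \emph{ESAIM Math. Model. Numer. Anal.} 55 (2021), 2949--2980.

\bibitem{Chandra} S.~Chandrasekhar, \emph{Radiative Transfer}, Dover, New York, 1960.

\bibitem{ET} C.~Emako, M.~Tang, Well-balanced and asymptotic preserving schemes for kinetic models, arXiv:1603.03171 (2016).

\bibitem{GJL} F.~Golse, S.~Jin, C.~D.~Levermore, The convergence of numerical transfer schemes in diffusive regimes I: discrete-ordinate method, \emph{SIAM J. Numer. Anal.} 36 (1999), 1333--1369.

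\bibitem{book} L.~Gosse, \emph{Computing Qualitatively Correct Approximations of Balance Laws}, SIMAI Springer Series 2, Springer, 2013.

\bibitem{GT} L.~Gosse, G.~Toscani, An asymptotic-preserving well-balanced scheme for the hyperbolic heat equations, \emph{C. R. Acad. Sci. Paris, Ser. I} 334 (2002), 337--342.

\bibitem{GV} L.~Gosse, N.~Vauchelet, Some examples of kinetic schemes whose diffusion limit is Il'in's exponential-fitting, \emph{Numer. Math.} 141 (2019), 627--680; arXiv:1709.06891. Numbering refers to the arXiv version.

\bibitem{IL} A.~M.~Il'in, Differencing scheme for a differential equation with a small parameter affecting the highest derivative, \emph{Math. Notes} 6 (1969), 596--602.

\bibitem{JTH} S.~Jin, M.~Tang, H.~Han, A uniformly second order numerical method for the one-dimensional discrete-ordinate transport equation and its diffusion limit with interface, \emph{Netw. Heterog. Media} 4 (2009), 35--65.

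\bibitem{SG} D.~L.~Scharfetter, H.~K.~Gummel, Large-signal analysis of a silicon Read diode oscillator, \emph{IEEE Trans. Electron Devices} 16 (1969), 64--77.

\end{thebibliography}

\end{document}
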